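\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\fS}{\mathfrak S}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title[A classification of Teschner triples]{The Teschner recursion for quantized traces of monodromy:\\ a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim showed that the Bonahon--Wong quantum trace of a simple loop takes, in a suitable ideal triangulation, a two-term form, a three-term form, or a recursive form due to Teschner. He conjectured that the recursion is available for every pants triple of loops. We determine all loops and all triangulations for which the recursion holds. It is equivalent to the presence of one triangle of a particular shape, and its classical limit already forces this triangle. The conjecture turns out to be false, and to become true once the triple may be reordered. No birational change of variables repairs the failure, because it is detected by a conic without a rational point. We also describe all loops of a multicurve in a single triangulation, and decide exactly when the quantum traces of disjoint loops commute in each of Kim's senses.
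\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Teschner recursion problem}

Let $\fS=\Sigma\setminus\mathcal P$ be a connected triangulable marked surface. An ideal triangulation $\Delta$ gives a quantum torus $\mathcal Z^\omega_\Delta$, spanned by monomials $Z_v$ indexed by a lattice $N_\Delta$ with a skew form $\langle\cdot,\cdot\rangle$ \cite{CF,BW}. The quantum trace of Bonahon and Wong \cite{BW} assigns to each essential simple loop $\gamma$ an element $f^\omega_\gamma\in\mathcal Z^\omega_\Delta$, its \emph{quantized trace-of-monodromy}. These elements are the algebraic input of the modular functor conjecture \cite{F97,FG09}, in which one cuts a surface along $\gamma$ by diagonalizing the corresponding operator. For general $\Delta$ they are complicated, so one looks for triangulations in which they are simple.

Kim \cite[Theorem 1.1]{K} proved that one of three forms can always be reached. A peripheral loop gives two monomials. A non-peripheral loop that meets $\Delta$ in two points has the \emph{three-term form}
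\begin{equation}\label{eq:three}
f^\omega_\gamma=U+U^{-1}+V,\qquad UV=\omega^{-8}VU,
\end{equation}
with monomials $U,V$. Each remaining loop satisfies, for a particular triangulation and particular loops $\gamma_1,\gamma_2$, the \emph{Teschner recursion}
\begin{equation}\label{eq:TR}
f^\omega_\gamma=Z_{v_1-v_2}+Z_{v_2-v_1}+Z_{v_1+v_2}+Z_{v_1}f^\omega_{\gamma_1}+Z_{v_2}f^\omega_{\gamma_2}.
\end{equation}
He used \eqref{eq:TR} to define \emph{Teschner triples}, which come in a hierarchy of levels: strong, weak, and so on. He also showed that the traces of two disjoint loops commute, for some $\Delta$, in one of several strong senses \cite[Theorem 1.3]{K}.

These results leave the range of the recursion open. Conjecture 6.2 of \cite{K} states that every pants triple $(\gamma,\gamma_1,\gamma_2)$ is a Teschner triple of some level for some triangulation. In the same place Kim asks which triangulations work for a given triple, and what the recursion means geometrically. We settle the conjecture and answer both questions.

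\subsection{Earlier work and method}

The recursion goes back to Teschner \cite[(15.5)]{T}, who used it to define length operators. Nidaiev and Teschner \cite{NT} related it to the coproduct of the Casimir element of the modular double. Teschner attaches fat graphs to marked pants decompositions, and the triangulations of Section~\ref{ss:forest} follow his idea. Kim verified the recursion for the Bonahon--Wong trace in several explicit triangulations, and the computation in Section~\ref{ss:suff} is a general form of his. Our main contributions are the converse statements.

Schrader and Shapiro \cite{SS} proved the algebraic modular functor conjecture in type $A$. They isolate a loop in a cylinder made of two triangles, and treat a loop that cuts off a subsurface without marked points by means of an auxiliary cut. Theorem~\ref{thm:bir} below shows that such a loop has no three-term form even birationally.

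We use two methods. The first is combinatorial: we count the terms of \eqref{eq:TR} by degree and read off the sequence of arcs crossed by $\gamma$. One ingredient, Lemma~\ref{lem:stable}, is a combinatorial version of the stability of band modules with respect to their $g$-vectors; compare \cite{STTVW}. The second method views \eqref{eq:TR} as a point on a conic. Such a point selects an equivariant line in a family of rank two local systems, which the element $-1\in\SL_2$ forbids. This parity obstruction is classical; compare Amitsur's theorem on generic matrices \cite{Am} and Ramanan's theorem on universal bundles \cite{R}.

\subsection{Summary of results}

Call a component of a cut surface \emph{marked} if it has a point of $\mathcal P$, and \emph{unmarked} otherwise. Write $v_\gamma\in N_\Delta$ for the vector of intersection numbers of $\gamma$ with the arcs of $\Delta$. A \emph{Teschner triangle} for $(\gamma,\gamma_1,\gamma_2)$ is a triangle whose sides are loops at one marked point, arranged so that pushing one side inwards gives $\gamma$ and pushing the other two outwards gives disjoint copies of $\gamma_1,\gamma_2$ (Definition~\ref{def:triangle}).

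\begin{Theorem}[rigidity of the recursion]\label{thm:rigid}
Let $\Delta$ be any ideal triangulation, and let $\gamma,\gamma_1,\gamma_2$ be any essential simple loops, not assumed disjoint. The following are equivalent.
\begin{enumerate}
\item For some $v_1,v_2\in N_\Delta$, equation \eqref{eq:TR} holds at $\omega=1$.
\item The three loops bound an unmarked three-holed sphere, and \eqref{eq:TR} holds in $\mathcal Z^\omega_\Delta$ for some $v_1,v_2$ that are orthogonal to every arc crossed by $\gamma_1$ or $\gamma_2$ and satisfy $(v_2-v_1,\langle v_1,v_2\rangle)=\pm(v_\gamma,4)$.
\item $\Delta$ has a Teschner triangle for $(\gamma,\gamma_1,\gamma_2)$.
\end{enumerate}
\end{Theorem}

A \emph{pants triple} is an ordered triple $(\gamma,\gamma_1,\gamma_2)$ of disjoint essential non-peripheral simple loops, two of which may be parallel, bounding an unmarked three-holed sphere $P$. Cut $\fS$ along the three loops. Let $O,O_1,O_2$ be the components that lie across $\gamma,\gamma_1,\gamma_2$ from $P$. They need not be distinct.

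\begin{Theorem}[classification of Teschner triples]\label{thm:triples}
Let $(\gamma,\gamma_1,\gamma_2)$ be a pants triple.
\begin{enumerate}
\item If $O$ is unmarked, then \eqref{eq:TR} fails for every $\Delta$ and all $v_1,v_2$.
\item If $O$ is marked, and $O_1=O_2$ is unmarked and is not an annulus, then the triple is a weak Teschner triple for some $\Delta$ and a strong one for no $\Delta$.
\item In all other cases it is a strong Teschner triple for some $\Delta$.
\end{enumerate}
No triangulation has a Teschner triple of any level beyond strong and weak.
\end{Theorem}

Item (1) disproves \cite[Conjecture 6.2]{K}. For example, on a once-punctured surface of genus two, let $\gamma$ bound an unmarked one-holed torus, and let $\gamma_1,\gamma_2$ bound a once-punctured annulus disjoint from that torus.

In \cite{K} the triangulation depends on the loop. The next result treats a whole system of loops at once. A \emph{multicurve} $\Gamma$ is a set of disjoint, pairwise non-isotopic, essential non-peripheral simple loops. It is \emph{complete} if every unmarked component of $\fS\setminus\Gamma$ is a three-holed sphere. Pants decompositions are complete, and any multicurve can be completed by adding loops inside its unmarked components. A \emph{rooted forest} on a complete $\Gamma$ chooses a boundary loop $\partial^+P$ of each unmarked component $P$, in such a way that repeatedly crossing the chosen loop always leads to a marked component. Rooted forests exist: follow shortest paths in the dual graph.

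\begin{Theorem}[one triangulation for a multicurve]\label{thm:forest}
Let $\Gamma$ be a complete multicurve with a rooted forest. There is one triangulation $\Delta$ in which each $\partial^+P$ satisfies Theorem~\ref{thm:rigid}(2) with the other two boundary loops of $P$, while every other loop of $\Gamma$ meets $\Delta$ in two points and has the form \eqref{eq:three}.

Conversely, suppose that in some triangulation each loop of $\Gamma$ either has two intersection points or satisfies \eqref{eq:TR} with two loops of $\Gamma$. Then these recursions are exactly those of a rooted forest.
\end{Theorem}

The following is the sharp form of \cite[Theorem 1.3]{K}. The terminology is recalled in Section~\ref{ss:defs}.

\begin{Theorem}[commutativity]\label{thm:comm}\leavevmode
\begin{enumerate}
\item The traces of two non-peripheral loops strongly commute with respect to $\Delta$ if and only if no arc of $\Delta$ is crossed by both loops.
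\item The traces of the loops of a multicurve $\Gamma$ strongly commute pairwise in some triangulation if and only if no unmarked component of $\fS\setminus\Gamma$ is adjacent to two different loops of $\Gamma$.
\item Suppose that $\Gamma=\{\xi_1,\xi_2\}$ violates this condition. Then the two traces strongly Teschner-commute for some $\Delta$, unless one loop bounds an unmarked one-holed surface of genus at least two in which the other is non-separating. In that case they weakly Teschner-commute for some $\Delta$, and strongly Teschner-commute for none.
\end{enumerate}
\end{Theorem}

One might hope to rescue the conjecture by allowing rational expressions in place of monomials. Let $\F$ be the skew field of fractions of the balanced subalgebra of $\mathcal Z^\omega_\Delta$, with scalars extended to $\C(\omega)$. It does not depend on $\Delta$.

\begin{Theorem}[birational obstruction]\label{thm:bir}\leavevmode
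\begin{enumerate}
\item Let $(\gamma,\gamma_1,\gamma_2)$ be a pants triple. There exist integers $k_1,k_2,k_3$ and nonzero $x,y\in\F$, commuting with $f^\omega_{\gamma_1}$ and $f^\omega_{\gamma_2}$, such that
\begin{equation}\label{eq:birTR}
f^\omega_\gamma=\omega^{k_1}xy^{-1}+\omega^{k_2}yx^{-1}+\omega^{k_3}xy+xf^\omega_{\gamma_1}+yf^\omega_{\gamma_2},
\end{equation}
if and only if $O$ is marked.
\item Let $\Gamma$ be a multicurve. Each $f^\omega_\delta$, $\delta\in\Gamma$, has the form \eqref{eq:three} for some nonzero $U_\delta,V_\delta\in\F$, with $U_\delta$ commuting with the traces of the other loops of $\Gamma$, if and only if every component of $\fS\setminus\Gamma$ is marked.
\end{enumerate}
\end{Theorem}

Applied to a single loop, item (2) shows that the third case of \cite[Theorem 1.1]{K} cannot be reduced to the second by any automorphism of $\F$. Throughout, $\omega$ is a formal variable, and we make no claims about operators on Hilbert spaces.

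\section{Quantization of Teichm\"uller spaces}

\subsection{Balanced Chekhov--Fock algebras}

The surface $\Sigma$ is compact, connected and oriented. The set $\mathcal P$ is finite and nonempty and meets every boundary component. Its interior points are \emph{punctures}. Triangulations include the boundary arcs and may have self-folded triangles. All loops are simple and essential, and are taken up to isotopy. A loop is \emph{peripheral} if it bounds a once-punctured disc.

Let $N_\Delta$ be the free $\Z$-module on the arcs of $\Delta$, and let $e^*$ be the coordinate function of an arc $e$. The skew form is a sum over triangles. A triangle with sides $e,g,h$ in clockwise order contributes
\begin{equation}\label{eq:form}
g^*-h^*\quad\text{to}\quad\langle e,\cdot\rangle,
\end{equation}
and similarly for its other two sides. A self-folded arc is listed twice. In the notation of \cite{K}, our basis vector $e$ is $\widetilde v_e$.

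The algebra $\mathcal Z^\omega_\Delta$ has a $\Z[\omega^{\pm1}]$-basis $\{Z_v\}_{v\in N_\Delta}$, with $Z_vZ_w=\omega^{\langle v,w\rangle}Z_{v+w}$. A vector is \emph{balanced} if its coefficients on the three sides of each triangle have even sum. Balanced vectors form a lattice $N^{\rm bl}_\Delta$, whose monomials span the balanced subalgebra. This subalgebra contains every $f^\omega_\delta$. The skew fields $\F$ of different triangulations are related by isomorphisms that preserve every $f^\omega_\delta$; see \cite{BW,H} and \cite[Propositions 2.29 and 2.32]{K}. We write $f_\delta$ for the value of $f^\omega_\delta$ at $\omega=1$.

\subsection{The state-sum formula}

Put an oriented loop $\delta$ in minimal position. Its intersection points with $\Delta$ are its \emph{junctures}. Let $d(\delta)$ be their number, let $e(x)$ be the arc through a juncture $x$, and put $v_\delta=\sum_xe(x)$. Each segment between consecutive junctures cuts off a corner of a triangle. It is a \emph{left turn} or a \emph{right turn} according to the side on which that corner lies. Thus a left turn passes from one side of a triangle to the next in clockwise order.

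We use three standard facts about normal curves. A simple closed curve made of such segments is essential and in minimal position. A loop is determined by $v_\delta$. A loop is peripheral exactly when all its turns are of one kind.

A set $I$ of junctures is \emph{admissible} if every segment entering $I$ from its complement is a left turn, and every segment leaving $I$ for its complement is a right turn. Put $v_I=v_\delta-2\sum_{x\in I}e(x)$.

\begin{Proposition}[{\cite{BW,AK,CKKO}; see \cite[Propositions 2.38 and 2.40]{K}}]\label{prop:sum}
One has $f_\delta=\sum_IZ_{v_I}$, summed over admissible sets. If the vectors $v_I$ are pairwise distinct, the same formula holds for $f^\omega_\delta$. In general, every exponent of $f^\omega_\delta$ is a combination of arcs crossed by $\delta$.
\end{Proposition}

\subsection{Strong commutativity and Teschner triples}\label{ss:defs}

We recall the definitions of \cite[Section 4.3]{K}. Two elements of $\mathcal Z^\omega_\Delta$ \emph{strongly commute} if their exponents lie in mutually orthogonal submodules $N_1,N_2$ whose real spans meet only inside the radical of the form.

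A pants triple satisfies the \emph{Teschner conditions} for $\Delta$ if \eqref{eq:TR} holds with $(v_2-v_1,\langle v_1,v_2\rangle)=\pm(v_\gamma,4)$ and with $v_1,v_2$ orthogonal to all exponents of $f^\omega_{\gamma_1}$ and $f^\omega_{\gamma_2}$. Such a triple has \emph{level $0$}, or is \emph{strong}, if $f^\omega_{\gamma_1}$ and $f^\omega_{\gamma_2}$ are equal or strongly commute. It has \emph{level $k+1$} if $(\gamma_1,\gamma_2,\gamma_3)$ or $(\gamma_2,\gamma_1,\gamma_3)$ has level $k$, for some $\gamma_3$ and the same $\Delta$. Level $1$ is called \emph{weak}. For a strong, respectively weak, triple one says that $f^\omega_\gamma$ and $f^\omega_{\gamma_j}$ strongly, respectively weakly, \emph{Teschner-commute}.

\section{Simple loops and ideal triangulations}

\subsection{Turns and the skew form}

For a segment let $r=1$ if it is a right turn and $r=0$ otherwise. For a juncture $x$ with incoming segment $x^-$ and outgoing segment $x^+$, put $s(x)=r(x^+)-r(x^-)$. This number does not depend on the orientation of the loop.

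\begin{Lemma}\label{lem:pair}
For every loop $\delta$ and arc $e$, one has $\langle v_\delta,e\rangle=2\sum_{x\in\delta\cap e}s(x)$.
\end{Lemma}

\begin{proof}
In a triangle with clockwise sides $e,g,h$, the number $(g^*-h^*)(v_\delta)$ counts the segments joining $e$ to $g$ minus those joining $e$ to $h$. Traversed from $e$, these are left turns and right turns respectively. So a juncture $x\in e$ contributes $(1-2r(x^+))+(2r(x^-)-1)=-2s(x)$ to $\langle e,v_\delta\rangle$.
\end{proof}

\begin{Lemma}\label{lem:stable}
If an admissible set $I$ is neither empty nor the set of all junctures, then $\langle v_\delta,v_I\rangle<0$. Consequently, if $v$ and $-v$ are both exponents of $f_\delta$, then $v=\pm v_\delta$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:pair},
\[
\langle v_\delta,v_I\rangle=-4\sum_{x\in I}\ \sum_{y\in\delta\cap e(x)}s(y).
\]
We show that each maximal interval $x_1,\dots,x_m$ of $I$ contributes at least $1$ to the double sum. Such an interval is entered by a left turn and left by a right turn.

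For a pair $(x_i,y)$ on a common arc, orient the strand through $y$ so that it crosses the arc in the same direction as the strand through $x_i$. If $i<m$ and both strands make the same turn next, they lead to a pair $(x_{i+1},y')$. This partitions the pairs into maximal runs. Along a run, the sum of $s(y)$ telescopes to $r(\text{exit})-r(\text{entry})$, computed on the $y$-strand. The run with $y=x_i$ throughout gives $1$.

In any other run the $y$-strand stays on one side of the $x$-strand, because $\delta$ is simple. Suppose it is on the right. At the end of the run either the strands separate, or the $x$-strand leaves $x_m$ by a right turn. In both cases the $y$-strand exits by a right turn, so the run contributes at least $0$. Suppose it is on the left. At the start of the run either the strands merge, or the $x$-strand enters $x_1$ by a left turn. In both cases the $y$-strand enters by a left turn, so the run again contributes at least $0$.

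Thus all exponents of $f_\delta$ other than $\pm v_\delta$ pair negatively with $v_\delta$. This gives the last assertion.
\end{proof}

\subsection{Collars and Teschner triangles}

Let $c\in\Delta$ have both ends at a marked point $p$. Suppose that, turning clockwise around $p$ from one end of $c$, we reach the other end without leaving $\Sigma$, crossing ends of arcs $e_1,\dots,e_d$ on the way. Pushing $c$ off itself to this side gives a loop $\delta$, the \emph{push-off} of $c$. We call the annulus between $c$ and $\delta$ a \emph{collar} of $\delta$, and the sequence of ends $e_1,\dots,e_d$ its \emph{string}.

The loop $\delta$ makes right turns from $e_1$ to $e_d$, and then runs along $c$ by one left turn from $e_d$ to $e_1$. Its admissible sets are the initial intervals of the string. Hence Proposition~\ref{prop:sum} and Lemma~\ref{lem:pair} give
\begin{equation}\label{eq:chain}
f^\omega_\delta=\sum_{i=0}^dZ_{v_\delta-2(e_1+\dots+e_i)},\qquad \langle v_\delta,\cdot\rangle=2(e_1^*-e_d^*).
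\end{equation}
The first formula is also \cite[Lemma 4.19]{K}. For $d=2$ and $e_1\ne e_2$ it is \eqref{eq:three}, with $U=Z_{e_1+e_2}$ and $V=Z_{e_2-e_1}$.

The triangle containing the left turn has clockwise sides $e_d,e_1,c$, so it contributes $e_d^*-e_1^*$ to $\langle c,\cdot\rangle$. Therefore, if the triangle on the other side of $c$ has clockwise sides $c,g,h$, then
\begin{equation}\label{eq:outer}
\langle v_\delta+2c,\cdot\rangle=2(g^*-h^*).
\end{equation}

\begin{Lemma}\label{lem:collar}
An oriented loop with exactly one left turn is the push-off of an arc, with the collar on its right.
\end{Lemma}

\begin{proof}
Number the junctures $x_1,\dots,x_d$ so that the left turn goes from $x_d$ to $x_1$. Let $T$ be the triangle containing this turn, and $c$ the side of $T$ that it does not touch. The right turns go clockwise around a single marked point $p$. So $x_1,\dots,x_d$ cross consecutive ends at $p$, which we number $1,\dots,d$, and the ends numbered $0$ and $d+1$ belong to $c$. We must show that the ends $0,\dots,d+1$ are distinct. If they are not, $p$ is a puncture of valence $n\le d+1$.

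Crossing end $0$ clockwise enters $T$ through the side $c$. Crossing end $d$ enters $T$ through a different side, and crossing end $d+1$ leaves $T$ through the side $c$. Hence $n\ne d,d+1$.

If $n<d$, the strands $x_1,\dots,x_{d-n}$ and $x_{n+1},\dots,x_d$ are parallel. The first is entered by a left turn and the second by a right turn, so the first lies on the left. The first is left by a right turn and the second by a left turn, so the first lies on the right. This contradicts simplicity.
\end{proof}

If $d(\delta)\ge3$, at most one orientation has exactly one left turn, so the collar and the string are unique. A non-peripheral loop with $d(\delta)=2$ has collars on both sides.

\begin{Definition}\label{def:triangle}
A triangle $T$ of $\Delta$ with sides $c,a_1,a_2$ is a \emph{Teschner triangle} if, clockwise around some marked point $p$, one reads consecutive distinct ends
\begin{equation}\label{eq:word}
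c,\ a_2,\ \mathbf w_2,\ a_2,\ a_1,\ \mathbf w_1,\ a_1,\ c,
\end{equation}
where $\mathbf w_1,\mathbf w_2$ are sequences of ends and the corners $(c,a_2)$, $(a_2,a_1)$, $(a_1,c)$ are those of $T$. Let $\gamma$ be the push-off of $c$ whose string is the interior of \eqref{eq:word}. Let $\gamma_j$ be the push-off of $a_j$ with string $\mathbf w_j$. We call $T$ a Teschner triangle for $(\gamma,\gamma_1,\gamma_2)$, and also for $(\gamma,\gamma_2,\gamma_1)$.
\end{Definition}

Equivalently, $T$ and collars of $\gamma_1,\gamma_2$ along $a_1,a_2$ form a three-holed sphere whose only marked point $p$ lies on its boundary circle $c$, and $\gamma$ is parallel to $c$ inside it. Removing a thin collar of $\gamma$ leaves an unmarked three-holed sphere bounded by $\gamma,\gamma_1,\gamma_2$. The thin collar avoids $\gamma_1$ and $\gamma_2$, so
\begin{equation}\label{eq:pinO}
p\ \text{is a marked point of}\ O.
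\end{equation}

\subsection{Triangulations adapted to a multicurve}\label{ss:forest}

Given a rooted forest, call the two other boundary loops of $P$ the \emph{children} of $\partial^+P$. They may coincide. The \emph{descendants} of a loop are the loop itself, its children, their children, and so on.

\begin{Proposition}\label{prop:forest}
For a complete multicurve $\Gamma$ with a rooted forest, there is a triangulation $\Delta$ with the following properties.
\begin{enumerate}
\item Each $\partial^+P$ has a Teschner triangle with its children.
\item Every other loop of $\Gamma$ crosses two distinct arcs, once each.
\item Attach to a loop its Teschner triangle in case (1), and the two triangles it meets in case (2). No triangle is attached to two loops, and each loop meets only triangles attached to its descendants. In particular, loops with no common descendant cross no common arc.
\end{enumerate}
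\end{Proposition}

\begin{proof}
In each marked component, join a marked point to each boundary circle coming from $\Gamma$, using paths with disjoint interiors. Thickening a path together with its circle gives an annulus between that circle and an arc based at the marked point. We call these annuli collars as well. Their interiors are disjoint.

Now treat the unmarked components in order of their distance, in the forest, from the marked ones. When we reach $P$, the loop $\partial^+P$ has a collar on the side away from $P$, and no arc has been drawn inside this collar. The union of the collar and $P$ is a three-holed sphere with one marked point, on its boundary. Draw two disjoint arcs at this point, one around each of the other two boundary circles. They cut the union into a triangle $T_P$ and two new collars.

At the end, each loop not of the form $\partial^+P$ has collars on both sides. Their union is an annulus with one marked point on each boundary circle and no arc inside. No arc we have drawn is trivial, since the loops of $\Gamma$ are essential and non-peripheral. Identify isotopic arcs and extend to a triangulation. Each $T_P$ remains a triangle, which proves (1). Each annulus receives two arcs, both crossing its core once, which proves (2).

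The triangles $T_P$ and the annuli have disjoint interiors. By \eqref{eq:word}, the loop $\partial^+P$ meets only $T_P$ and triangles met by its children. Induction gives (3).
\end{proof}

\section{Algebraic structure of quantized trace-of-monodromy}

\subsection{From a triangle to the recursion}\label{ss:suff}

\begin{Proposition}\label{prop:suff}
In the situation of \eqref{eq:word}, put
\[
v_1=-v_{\gamma_2}-2a_2,\qquad v_2=v_{\gamma_1}+2a_1.
\]
These vectors are balanced, $v_2-v_1=v_\gamma$, $\langle v_1,v_2\rangle=4$, and
\begin{equation}\label{eq:vj}
\langle v_j,\cdot\rangle=2(a_j^*-c^*)\qquad(j=1,2).
\end{equation}
Moreover, \eqref{eq:TR} holds in $\mathcal Z^\omega_\Delta$.
\end{Proposition}

\begin{proof}
The vectors $v_{\gamma_j}$ and $2a_j$ are balanced, and $v_2-v_1=v_\gamma$ by \eqref{eq:word}. The sides of $T$ in clockwise order are $a_1,a_2,c$. Applying \eqref{eq:outer} to $a_1$ and to $a_2$ gives \eqref{eq:vj}. All six ends of $c,a_1,a_2$ are displayed in \eqref{eq:word}, so $\gamma_1$ and $\gamma_2$ cross none of these arcs. Hence $v_1,v_2$ are orthogonal to every arc crossed by $\gamma_1$ or $\gamma_2$, and $\langle v_1,v_2\rangle=2a_1^*(2a_1)=4$.

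Now list the exponents in \eqref{eq:chain} for $\gamma$, in order. The first is $v_2-v_1$. Passing $a_2$ gives $v_2+v_{\gamma_2}$, and passing through $\mathbf w_2$ gives $v_2+u$ for all exponents $u$ of $f^\omega_{\gamma_2}$. Passing $a_2$ again gives $v_1+v_2$. Passing $a_1$ and $\mathbf w_1$ gives $v_1+u$ for all exponents $u$ of $f^\omega_{\gamma_1}$. The last exponent is $v_1-v_2$. By orthogonality $Z_{v_j+u}=Z_{v_j}Z_u$, and \eqref{eq:TR} follows.
\end{proof}

This proves (3)$\Rightarrow$(2) in Theorem~\ref{thm:rigid}. The implication (2)$\Rightarrow$(1) is trivial.

\subsection{From the recursion to a triangle}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}, (1)$\Rightarrow$(3)]
Put $d=d(\gamma)$ and $d_j=d(\gamma_j)$. For $u\in N_\Delta$, let $|u|$ be the sum of its coordinates.

\emph{Step 1: the shape of $v_1$ and $v_2$.} All coefficients in \eqref{eq:TR} are nonnegative, so $\pm(v_2-v_1)$ are both exponents of $f_\gamma$. By Lemma~\ref{lem:stable}, and after exchanging the indices if necessary, $v_2-v_1=v_\gamma$.

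The monomials $Z_{\pm v_\gamma}$ have coefficient $1$ in $f_\gamma$. So the exponents $v_2+v_{\gamma_2}$ and $v_1-v_{\gamma_1}$ differ from $\pm v_\gamma$. Thus
\[
v_2+v_{\gamma_2}=v_\gamma-2\alpha,\qquad v_1-v_{\gamma_1}=-v_\gamma+2\beta,
\]
where $\alpha,\beta$ are nonzero vectors with nonnegative integer coordinates. It follows that $v_1=-v_{\gamma_2}-2\alpha$ and $v_2=v_{\gamma_1}+2\beta$.

Write $Y^u=Z_{-2u}$ and $F_\delta=Z_{-v_\delta}f_\delta$. In $F_\delta$, the terms $Y^u$ of degree $|u|=i$ correspond to the admissible sets of size $i$. The recursion becomes
\begin{equation}\label{eq:F}
F_\gamma=1+Y^\alpha F_{\gamma_2}+Y^{2\alpha+v_{\gamma_2}}+Y^{2\alpha+v_{\gamma_2}+\beta}F_{\gamma_1}+Y^{v_\gamma},
\end{equation}
and $d=d_1+d_2+2|\alpha|+2|\beta|$. The five summands occupy the following disjoint ranges of degrees:
\[
\{0\},\quad[\,|\alpha|,\ |\alpha|+d_2\,],\quad\{2|\alpha|+d_2\},\quad[\,2|\alpha|+d_2+|\beta|,\ d-|\beta|\,],\quad\{d\}.
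\]

\emph{Step 2: $\gamma$ has only one turn of some kind.} Since $F_\gamma$ has more than two terms, $\gamma$ is not peripheral, and both kinds of turn occur. A singleton $\{x\}$ is admissible exactly when the turns change from left to right at $x$. Its complement is admissible exactly when they change from right to left. So the degrees $1$ and $d-1$ occur in \eqref{eq:F}, which forces $|\alpha|=|\beta|=1$. Moreover, \eqref{eq:F} now shows that there is exactly one admissible set of size $1$ and exactly one of size $d_2+2$.

Hence $\gamma$ consists of one block of $m$ left turns and one block of $n$ right turns, with $m+n=d$. Let $x_*$ be the juncture where left changes to right. The proper nonempty admissible sets are the intervals consisting of $x_*$, at most $m-1$ preceding junctures, and at most $n-1$ following ones. If $m,n\ge2$, every size from $2$ to $d-2$ occurs at least twice. But $d_2+2$ lies in this range and occurs once. So, after reversing the orientation if necessary, $m=1$.

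\emph{Step 3: the triangle.} By Lemma~\ref{lem:collar}, $\gamma$ is the push-off of an arc $c$, with a string $e_1,\dots,e_d$ of distinct ends. Then $F_\gamma=\sum_iY^{e_1+\dots+e_i}$. Comparing with \eqref{eq:F} degree by degree gives
\[
e_1=e_{d_2+2}=\alpha,\qquad \sum_{i=2}^{d_2+1}e_i=v_{\gamma_2},\qquad e_{d_2+3}=e_d=\beta,\qquad\sum_{i=d_2+4}^{d-1}e_i=v_{\gamma_1}.
\]
Thus the ends read as in \eqref{eq:word}, with $a_2=\alpha$ and $a_1=\beta$.

The corners $(c,a_2)$ and $(a_1,c)$ belong to the triangle $T$ containing the left turn of $\gamma$. The corners $(c,a_2)$ and $(a_2,a_1)$ touch the two ends of $a_2$ from outside the sector $\mathbf w_2$. Since $\Sigma$ is oriented, they lie on the same side of $a_2$, so they belong to the same triangle. Hence $(a_2,a_1)$ is the third corner of $T$. Finally, the push-off of $a_j$ with string $\mathbf w_j$ has intersection vector $v_{\gamma_j}$, so it is $\gamma_j$.
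\end{proof}

\subsection{Multicurves}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
The first assertion follows from Propositions~\ref{prop:forest} and~\ref{prop:suff} and from \eqref{eq:chain}.

For the converse, Theorem~\ref{thm:rigid} shows that each recursion, for a loop $\gamma$ say, comes from an unmarked component $P$ bounded by its three loops. Put $\partial^+P=\gamma$. This is unambiguous, because $\gamma$ has more junctures than the other two boundary loops of $P$. The unique collar of $\gamma$ lies on the side away from $P$, so $\gamma$ is chosen by only one component. If crossing $\partial^+P$ leads to $P'$ and $\partial^+P'$ is defined, then $d(\partial^+P')>d(\partial^+P)$. So there are no cycles, and it remains to show that $\partial^+P$ is defined for every unmarked $P$.

Suppose it is not defined for $P$. Each boundary loop of $P$ then has two junctures, or is $\partial^+P'$ for the component $P'$ on its other side. Either way it has a collar on the side of $P$. Put all loops in minimal position simultaneously. Choose a boundary loop $\delta$ of $P$ with $d(\delta)$ maximal, and let its collar on the side of $P$ end at the arc $c$.

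The collar reaches a marked point and $P$ does not, so another boundary loop $\delta'$ of $P$ crosses $c$. This loop cannot cross $\delta$ and forms no bigon with $c$. So it enters the collar through $c$, passes around the marked point across the whole string of $\delta$, and leaves through $c$. This gives $d(\delta')\ge d(\delta)+2$, a contradiction.
\end{proof}

\section{On commutativity for disjoint loops}

\subsection{Strong commutativity}

\begin{proof}[Proof of Theorem~\ref{thm:comm}(1)]
Two loops that meet a common triangle cross a common side of it. So if no arc is crossed by both loops, the spans of the arcs they cross are orthogonal and meet in $0$. By Proposition~\ref{prop:sum}, the traces strongly commute. This direction is \cite[Lemma 4.7]{K}.

For the converse, let $\delta$ be non-peripheral. Declare $y<x$ for each left turn from $x$ to $y$, and $x<y$ for each right turn from $x$ to $y$. Since both kinds of turn occur, this generates a partial order. Its lower sets are the admissible sets. The lower sets $\{y\le x\}$ and $\{y<x\}$ show that $2e(x)$ is a difference of two exponents of $f_\delta$, and hence of $f^\omega_\delta$. Consequently, if two non-peripheral loops have strongly commuting traces, every arc $e$ crossed by both lies in the radical of the form.

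Suppose such an arc exists. We may take it not self-folded, since a non-peripheral loop that crosses a self-folded arc also crosses the enclosing arc. Let $(e,g,h)$ and $(e,g',h')$ be the clockwise sides of the two adjacent triangles. By \eqref{eq:form}, $g^*-h^*+g'^*-h'^*=0$. So either $g=h$ and $g'=h'$, or $g=h'$ and $g'=h$. In both cases the two triangles close up to a thrice-punctured sphere, which has no non-peripheral loop. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}(2)]
Suppose that no arc is crossed by two loops of $\Gamma$. Then each triangle meets at most one loop. Let an unmarked component $C$ be adjacent to $\delta$ and $\delta'$, and join these loops by a generic path in $C$. Any arc crossed by the path has its endpoints outside $C$. So it crosses a loop of $\Gamma$, which then meets both adjacent triangles. Hence all triangles along the path meet the same loop, and $\delta=\delta'$.

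Conversely, suppose that each unmarked component is adjacent to only one loop. Complete $\Gamma$ by adding loops inside the unmarked components, and choose a rooted forest. The proper descendants of $\delta\in\Gamma$ lie inside the unmarked component adjacent to $\delta$, if there is one. So distinct loops of $\Gamma$ have no common descendant, and Proposition~\ref{prop:forest}(3) applies.
\end{proof}

\subsection{Teschner triples and their levels}

\begin{proof}[Proof of Theorem~\ref{thm:triples}]
Item (1) follows from Theorem~\ref{thm:rigid} and \eqref{eq:pinO}.

Suppose $O$ is marked. Complete the multicurve formed by the three loops by adding loops inside unmarked components, and choose a rooted forest with $\partial^+P=\gamma$. The triangulation of Proposition~\ref{prop:forest} satisfies the Teschner conditions for $(\gamma,\gamma_1,\gamma_2)$. If $\gamma_1$ and $\gamma_2$ are isotopic, the triple is strong. Otherwise, $\gamma_j$ has no proper descendant when $O_j$ is marked, and its proper descendants lie in $O_j$ when $O_j$ is unmarked. In case (3) the two loops therefore have no common descendant, and the triple is strong.

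In case (2), the component $O_1$ is bounded by $\gamma_1$ and $\gamma_2$ and has positive genus. By Theorem~\ref{thm:comm}(2), the triple is never strong. Include in the completion a loop $\zeta\subset O_1$ that bounds a three-holed sphere $P'\subset O_1$ together with $\gamma_1,\gamma_2$, and choose $\partial^+P'=\gamma_1$. Then $\gamma_2$ has no proper descendant, and those of $\zeta$ lie in $O_1\setminus P'$. So $(\gamma_1,\gamma_2,\zeta)$ is strong and $(\gamma,\gamma_1,\gamma_2)$ is weak.

Finally, let $\Delta$ be arbitrary, and suppose that $(\gamma,\gamma_1,\gamma_2)$ and $(\gamma_1,\gamma_2,\gamma_3)$ both satisfy the recursion. The first triple gives disjoint strings $\mathbf w_1,\mathbf w_2$ for $\gamma_1,\gamma_2$. The string of $\gamma_1$ is unique, so the second triple gives disjoint strings $\mathbf w_2',\mathbf w_3\subset\mathbf w_1$ for $\gamma_2,\gamma_3$. An arc crossed by $\gamma_2$ has one end in $\mathbf w_2$ and the other in $\mathbf w_2'$, so it has none in $\mathbf w_3$. Thus $\gamma_2$ and $\gamma_3$ cross no common arc.

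A triple of level at least $2$ would require a third recursion, for $(\gamma_2,\gamma_3,\gamma_4)$ or $(\gamma_3,\gamma_2,\gamma_4)$. By \eqref{eq:word}, one of $\gamma_2,\gamma_3$ would then cross every arc crossed by the other, which is impossible.
\end{proof}

\subsection{Pairs of loops}

\begin{proof}[Proof of Theorem~\ref{thm:comm}(3)]
Let $C$ be an unmarked component adjacent to both loops. It has two or three boundary circles, since $\fS$ has a marked point.

If it has two, it has positive genus, and we may assume that the component across $\xi_1$ is marked. Choose $\zeta\subset C$ bounding a three-holed sphere with $\xi_1,\xi_2$. Then $(\xi_1,\xi_2,\zeta)$ falls under Theorem~\ref{thm:triples}(3).

If it has three, then after renumbering, $\xi_1$ bounds an unmarked one-holed surface of genus $g\ge1$ in which $\xi_2$ is non-separating. The component across $\xi_1$ is marked. Any pants triple containing $\xi_1$ and $\xi_2$ has its three-holed sphere in $C$. Let $\eta$ be its third loop. The rest of $C$ is an unmarked surface of genus $g-1$ bounded by $\xi_2$ and $\eta$. So $(\xi_2,\xi_1,\eta)$ falls under Theorem~\ref{thm:triples}(1). The triple $(\xi_1,\xi_2,\eta)$ falls under item (3) of that theorem if $g=1$, and under item (2) if $g\ge2$.
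\end{proof}

\section{The obstruction in the skew field}

\subsection{The classical limit}

Let $K$ be the fraction field of the commutative ring $\C[N^{\rm bl}_\Delta]$, with the Poisson bracket $\{Z_v,Z_w\}=\langle v,w\rangle Z_{v+w}$. The order of vanishing $\nu$ at $\omega=1$ is a valuation on the balanced subalgebra, because the quotient by $\omega-1$ is a domain. It extends to $\F$, with residue field $K$. For nonzero $g\in\F$, let $\bar g\in K^\times$ be the residue of $(\omega-1)^{-\nu(g)}g$. Dividing a commutator by $2(\omega-1)$ and reducing gives the bracket. Hence
\begin{equation}\label{eq:limit}
gh=\omega^{2k}hg\quad\Longrightarrow\quad\{\bar g,\bar h\}=k\,\bar g\bar h.
\end{equation}

Suppose $\Sigma$ has no boundary. A \emph{framed representation} is a homomorphism $\rho\colon\pi_1(\fS)\to\SL_2(\C)$ together with a monodromy-invariant line at each puncture. We use the following known facts.
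\begin{enumerate}
\item[(A)] The field $K$ is the field of conjugation-invariant rational functions of framed representations, and $f_\delta=\pm\tr\rho(\delta)$ with a constant sign. Points where all $Z_v$ are positive correspond to Fuchsian representations.

For $\mathrm{PGL}_2$ and the cross-ratios $Z_{2e}$ this is \cite[Theorem 1.1]{FG06}. Extending a character from $2N_\Delta$ to $N^{\rm bl}_\Delta$ amounts to choosing a lift to $\SL_2$, since $N^{\rm bl}_\Delta/2N_\Delta\cong H_1(\fS;\Z/2)$. See \cite{BW,KQ}.
\item[(B)] Up to a nonzero constant, the bracket on traces is Goldman's bracket \cite{F97,BW}, and $K$ is algebraic over the field generated by traces. So $\{f_\delta,\cdot\}$ generates, up to a nonzero constant, the twist flow along $\delta$. This flow reglues the local system by $\exp t\bigl(\rho(\delta)-\frac12\tr\rho(\delta)\bigr)$ \cite{G86}.
\item[(C)] If $A_1,A_2,A_1A_2\in\SL_2(\mathbb R)$ are the boundary monodromies of a hyperbolic three-holed sphere, then $\tr A_1\cdot\tr A_2\cdot\tr A_1A_2<0$ \cite{G09}.
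\end{enumerate}

\subsection{A conic without a rational point}

For a pants triple, abbreviate $f=f_\gamma$ and $f_j=f_{\gamma_j}$, and put
\[
Q(t_0,t_1,t_2)=t_0^2+t_1^2+t_2^2+f_1t_0t_2+f_2t_0t_1-ft_1t_2.
\]
At $\omega=1$, equation \eqref{eq:birTR} says that $Q(1,x^{-1},y^{-1})=0$.

\begin{Proposition}\label{prop:conic}
Let $S_0\subset\fS$ be a compact connected unmarked subsurface, bounded by non-peripheral loops, such that every component of its complement is marked. Let
\[
K_0=\{g\in K:\ \{f_\delta,g\}=0\text{ for every boundary loop }\delta\text{ of }S_0\}.
\]
If the three-holed sphere of a pants triple lies in $S_0$, then $Q$ has no nontrivial zero over $K_0$.
\end{Proposition}

\begin{proof}
\emph{Step 1: reduction to surfaces without boundary.} Double $\fS$ and $\Delta$ along the boundary arcs, obtaining a triangulation $\widehat\Delta$. Let $b$ send $v\in N^{\rm bl}_\Delta$ to its coefficients on the boundary arcs. The image of $b$ is free abelian, so $b$ has a linear section $\sigma$ over its image. Let $\varphi(v)$ agree with $v$ on $\Delta$, and with the mirror image of $\sigma b(v)$ on the mirror copy of $\Delta$.

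Then $\varphi\colon N^{\rm bl}_\Delta\to N^{\rm bl}_{\widehat\Delta}$ is injective and linear. It fixes the vectors supported on interior arcs of $\Delta$, and preserves the pairings with these arcs. So it induces an embedding of fields that fixes each $f_\delta$ and intertwines the derivations $\{f_\delta,\cdot\}$. The hypotheses on $S_0$ persist in the double. We may therefore assume $\partial\Sigma=\varnothing$.

\emph{Step 2: a rational family on the complement.} Let $\rho_0\in\operatorname{Hom}(\pi_1S_0,\SL_2)\cong\SL_2^n$, and put $\tau_\delta=\tr\rho_0(\delta)$ for each boundary loop $\delta$. For each component $C$ of the complement, choose a boundary loop $\delta_C$ and a puncture $p_C$. The group $\pi_1C$ is freely generated by handle generators, loops around the punctures, and the boundary loops other than $\delta_C$. We can arrange that $\delta_C=p_Cu$, where the word $u$ does not involve the generator $p_C$.

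Define a framed representation $\rho_C$ of $\pi_1C$ as follows. Send the handle generators to arbitrary matrices. Send a boundary generator $\delta$ and a puncture generator respectively to
\[
k\begin{pmatrix}\tau_\delta&-1\\1&0\end{pmatrix}k^{-1},\qquad k\begin{pmatrix}\mu&z\\0&\mu^{-1}\end{pmatrix}k^{-1},
\]
with separate parameters $k\in\SL_2$, $\mu$, $z$ for each generator. Frame each puncture by the first column of its $k$. At $p_C$ take $k=1$, and determine $z$ from the equation $\tr\rho_C(\delta_C)=\tau_{\delta_C}$. This equation is linear in $z$. It has a unique solution when $\rho_C(u)$, or equivalently $\rho_C(\delta_C)$, does not preserve the line at $p_C$.

The free parameters range over a rational variety. So the data $(\rho_0,(\rho_C))$ depend rationally on a point of $\mathcal W=\SL_2^n\times\mathbb A^m$. Let $\SL_2$ act on $\mathcal W$ by conjugating $\rho_0$ only.

Over the open set where the data are defined and all $\tau_\delta\ne\pm2$, let $\mathcal V\to\mathcal W$ parametrize the choices of matrices $g_\delta\in\SL_2$ conjugating $\rho_C(\delta)$ to $\rho_0(\delta)$, one for each boundary loop. Its fibres are torsors under products of one-dimensional tori, so they are connected and $\mathcal V$ is irreducible.

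Gluing by the $g_\delta$ gives a framed representation of $\pi_1\fS$. Every framed representation for which all $\tau_\delta\ne\pm2$ and no $\delta_C$ preserves the line at $p_C$ is glued from data of the kind just described. These conditions are open, and they hold at Fuchsian points because the boundary loops are non-peripheral. So the gluing map is dominant, and $K\subset\C(\mathcal V)$ by (A).

The fibres of $\mathcal V\to\mathcal W$ map to orbits of the twist flows along $\partial S_0$. By (B), elements of $K_0$ are constant on the fibres, so they lie in $\C(\mathcal W)$. Conjugating $\rho_0$ by $g$ and replacing each $g_\delta$ by $gg_\delta$ does not change the glued class. Hence $K_0\subset\C(\mathcal W)^{\SL_2}$.

\emph{Step 3: parity.} Choose generators of the fundamental group of the three-holed sphere that represent $\gamma_1,\gamma_2$ and whose product represents $\gamma$. Let $B_1,B_2$ be their images under $\rho_0$, with signs chosen so that $\tr B_j=f_j$. By (A) and (C), $\tr B_1B_2=-f$. Therefore
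\begin{equation}\label{eq:det}
\det M=Q(t_0,t_1,t_2),\qquad\text{where } M=t_0+t_1B_2+t_2B_1^{-1}.
\end{equation}

Suppose $(t_0,t_1,t_2)$ is a nontrivial zero over $K_0$. The matrices $B_1,B_2$ do not commute generically, so $1,B_2,B_1^{-1}$ are linearly independent. Thus $M$ has rank one over $\C(\mathcal W)$. It also satisfies $M(gw)=gM(w)g^{-1}$ for $g\in\SL_2$ and $w\in\mathcal W$.

The ring $\C[\mathcal W]$ is factorial and its units are constants. So $\ker M$ is spanned by a vector $\psi\in\C[\mathcal W]^2$ with coprime entries, unique up to a constant. It follows that $g^{-1}\psi(gw)=\chi(g)\psi(w)$ for a character $\chi$ of $\SL_2(\C)$, which must be trivial. But $g=-1$ acts trivially on $\mathcal W$. Hence $-\psi=\psi$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bir}}

\begin{proof}[Proof of (1)]
If $O$ is marked, take $x=Z_{v_1}$ and $y=Z_{v_2}$ in a triangulation with a Teschner triangle.

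Suppose that $O$ is unmarked and that $x,y$ exist. Let $S_0$ be the union of $P$ and the other unmarked components. Its boundary consists of one or both of $\gamma_1,\gamma_2$, and it satisfies the hypotheses of Proposition~\ref{prop:conic}. By \eqref{eq:limit}, $\bar x,\bar y\in K_0$.

Give the elements $1,\bar x^{-1},\bar y^{-1}$ the weights $0,-\nu(x),-\nu(y)$. Define $(t_0,t_1,t_2)$ by keeping those of minimal weight and replacing the others by $0$. Each term of \eqref{eq:birTR}, including the left side, corresponds to a monomial of $Q$, and its valuation is $\nu(x)+\nu(y)$ plus the weight of that monomial. Take the part of valuation $\nu(x)+\nu(y)$ plus twice the minimal weight, and divide by $\bar x\bar y$. This gives $Q(t_0,t_1,t_2)=0$, contradicting Proposition~\ref{prop:conic}.
\end{proof}

\begin{proof}[Proof of (2)]
If every component is marked, Proposition~\ref{prop:forest} and \eqref{eq:chain} give the required monomials.

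Otherwise, let $S_0$ be a connected component of the union of the closures of the unmarked components. It satisfies the hypotheses of Proposition~\ref{prop:conic}. Choose a boundary loop $\gamma$ of $S_0$ and a pants decomposition of $S_0$. Let $P$ be the three-holed sphere adjacent to $\gamma$, with other boundary loops $\gamma_1,\gamma_2$.

Apply Proposition~\ref{prop:forest} to the multicurve formed by this decomposition and $\partial S_0$, with $\partial^+P=\gamma$, and work in the resulting triangulation. Since $\gamma$ is not a child of any loop, no other loop of this multicurve meets its Teschner triangle. By Proposition~\ref{prop:suff}, with suitable numbering, the elements $t_j=Z_{-v_j}\in K$ satisfy
\[
Q(1,t_1,t_2)=0,\qquad\{t_1,t_2\}=4t_1t_2.
\]
They Poisson commute with $f_1$, $f_2$ and the traces of the boundary loops of $S_0$ other than $\gamma$. We will use a three-term form of $f^\omega_\gamma$ to make them commute with $f$ as well.

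Suppose $U=U_\gamma$ and $V=V_\gamma$ exist. By \eqref{eq:limit}, $\{\bar U,\bar V\}=-4\bar U\bar V\ne0$. If $\nu(U)\ne0$, the lowest order part of \eqref{eq:three} gives $\bar V=-\bar U^{\pm1}$, which contradicts this. So $\nu(U)=0$ and $\nu(V)\ge0$. If $\nu(V)>0$, then $f=\bar U+\bar U^{-1}$. In that case $\bar U$ is algebraic over $\C(f)$, so it lies in $K_0$, and $(0,\bar U,1)$ is a zero of $Q$. This is impossible. Hence $f=\bar U+\bar U^{-1}+\bar V$.

Let $L=K[\lambda]/(\lambda^2-f\lambda+1)$, with the involution $\lambda\mapsto\lambda^{-1}$ and the corresponding norm. Extend the derivations $\{f_\delta,\cdot\}$, $\delta\subset\partial S_0$, to $L$ by letting them kill $\lambda$. We have
\[
\{f,\bar U\}=4\bar U\bar V=-4(\bar U-\lambda)(\bar U-\lambda^{-1}).
\]
Therefore $h=(\bar U-\lambda^{-1})/(\bar U-\lambda)$ is a well-defined element of norm $1$, and
\[
\{f,h\}=-4(\lambda^{-1}-\lambda)h.
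\]

Next, solving $Q(1,t_1,t_2)=0$ for $f$ and taking brackets gives
\[
\{f,t_1\}=4(ft_1-2t_2-f_1),\qquad\{f,t_2\}=4(2t_1-ft_2+f_2).
\]
Let $(m_1,m_2)$ be the point where both right sides vanish, that is, the centre of the conic. Its coordinates lie in $\C(f,f_1,f_2)\subset K_0$. Put $z=(t_1-m_1)-\lambda(t_2-m_2)$. Then
\[
\{f,z\}=4(\lambda^{-1}-\lambda)z,\qquad Q(1,t_1,t_2)=\operatorname{Norm}(z)+Q(1,m_1,m_2).
\]

So $zh$ is killed by $\{f,\cdot\}$. Both factors are killed by the derivations of the other boundary loops, since $U$ commutes with their traces. Write $zh=(t_1'-m_1)-\lambda(t_2'-m_2)$ with $t_1',t_2'\in K$. Then $t_1',t_2'\in K_0$. Since $zh$ and $z$ have the same norm, $Q(1,t_1',t_2')=0$. This contradicts Proposition~\ref{prop:conic}.
\end{proof}

\section{Consequences and future directions}

\subsection{The corrected conjecture}

\begin{Corollary}
Conjecture 6.2 of \cite{K} holds on $\fS$ if and only if $\fS$ has genus zero or is the once-punctured torus. On every surface, every pants triple can be reordered to become a strong or weak Teschner triple for some triangulation.
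\end{Corollary}

\begin{proof}
In genus zero, $O$ is planar and adjacent only to $\gamma$, so it is marked because $\gamma$ is essential. The once-punctured torus has no pants triple. Any other surface of positive genus contains a non-peripheral loop $\delta$ bounding an unmarked one-holed torus. If $\eta$ is non-separating in this torus, then $(\eta,\eta,\delta)$ falls under Theorem~\ref{thm:triples}(1). For the last assertion, at least one of $O,O_1,O_2$ is marked.
\end{proof}

\subsection{The meaning of the classical recursion}

By \eqref{eq:det}, the classical recursion says that the matrix $1+Z_{-v_1}B_2+Z_{-v_2}B_1^{-1}$ is singular. It therefore selects a point on the circle at infinity of the pair of pants.

It can also be read in Penner's lambda lengths $\lambda_e$ \cite{P}. On a punctured surface with cusps one has $Z_v=\prod_e\lambda_e^{-\langle v,e\rangle/2}$. So \eqref{eq:vj} gives $Z_{v_j}=\lambda_c/\lambda_{a_j}$, and the recursion becomes
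\[
f_\gamma\,\lambda_{a_1}\lambda_{a_2}=\lambda_{a_1}^2+\lambda_{a_2}^2+\lambda_c^2+f_{\gamma_1}\lambda_{a_2}\lambda_c+f_{\gamma_2}\lambda_{a_1}\lambda_c.
\]
This expresses the length of $\gamma$ through the lengths of $\gamma_1,\gamma_2$ and the shape of one decorated ideal triangle. Expressions of this form are familiar from the generalized exchange relations of Chekhov and Shapiro \cite{CS}.

\subsection{Future topics}

The conic of Proposition~\ref{prop:conic} acquires the point $(0,\lambda,1)$ once an eigenvalue $\lambda$ of the monodromy along $\gamma$ is adjoined. So Theorem~\ref{thm:bir} is compatible with the constructions of \cite{DS,SS}, which adjoin eigenvalues along cutting curves. For $\SL_n$, a natural candidate to replace the conic is the Severi--Brauer variety of the generic local system on an unmarked subsurface. It would be interesting to know which normal forms of higher rank quantum traces this variety obstructs.

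\end{document}
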